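# On the distribution of the number of collisions in beta(2, *b*)-coalescents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X_n$ be the number of collisions in the $\beta(2,b)$-coalescent started from $n$ blocks. We show that every moment and cumulant of $X_n$ is a polynomial in $\log n$, up to an error which for the moments is sharp when $b\ne1$. We find the asymptotics of $\mathbb P\{X_n=k\}$, up to a factor $1+o(1)$, in the whole range $1\le k\le n-1$. We also obtain a large deviation principle, Edgeworth expansions of all orders and the exact rate of convergence in the central limit theorem.

*Keywords:* beta-coalescent; cumulants; Edgeworth expansion; large deviations; local limit theorem; number of collisions

## 1. Introduction and main results

In the $\Lambda$-coalescent of Pitman [14] and Sagitov [15], any $r$ out of $n$ blocks merge at rate $\int_{[0,1]}x^{r-2}(1-x)^{n-r}\Lambda(\mathrm dx)$. Let $X_n$ be the number of collisions needed to reduce $n$ singletons to one block. For $\Lambda=\beta(a,b)$, the limit law of $X_n$ is stable if $a\le1$, that of an exponential functional of a subordinator if $1<a<2$, and normal if $a\ge2$; see the survey [7]. We study the boundary case $a=2$, with $b>0$ fixed.

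Up to a constant time change, the number of blocks jumps from $n$ to $j<n$ at rate $q_{nj}$, and the total rate is $h_n$, where
$$q_{nj}=\frac{w_j}{(n-j+1)w_{n+1}},\qquad w_j:=\frac{\Gamma(j+b-1)}{\Gamma(j)},\qquad h_n=\Psi(n+b)-\Psi(b)-\frac n{n+b-1}\tag{1}$$
and $\Psi=\Gamma'/\Gamma$; see [10]. Thus
$$X_1=0,\qquad X_n\overset d=1+X_{J_n},\qquad \mathbb P\{J_n=j\}=p_{nj}:=q_{nj}/h_n,\tag{2}$$
with $J_n$ independent of $X_1,\dots,X_{n-1}$. We use the measure $\mu(\mathrm dy)=e^{-by}(1-e^{-y})^{-1}\mathrm dy$ on $(0,\infty)$, its moments $m_r=r!\,\zeta(r+1,b)$ and its Laplace exponent
$$\Phi(s):=\int(1-e^{-sy})\mu(\mathrm dy)=\Psi(b+s)-\Psi(b).$$
Let $\rho:\mathbb R\to(-b,\infty)$ be the inverse of $\Phi$ on $(-b,\infty)$. Put $c_b:=-\Psi(b)-1$ and $\ell_n:=\log n+c_b$.

Iksanov, Marynych and Möhle [10] found the first two terms of $\mathbb EX_n^r$, with error $O(\log^{2r-2}n)$. They also proved a central limit theorem, without a rate, and asked whether it follows from (2) alone. Their results parallel those of Gnedin, Pitman and Yor [9] on regenerative compositions. The two models were later coupled [6], and the numbers of collisions of each size were studied in [8]. We know of no sharper result on the moments or the law of $X_n$ itself.

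More is known for the closely related harmonic descent chain, whose rates are $1/(n-j)$. For its number of steps, Aldous and Pittel [2] proved a central limit theorem and tail bounds from the recursion, and Kolesnik [11] bounded the distance to normality. Aldous and Janson [1] expanded the mean to all orders and noted that their method does not reach the variance. They obtained large deviations for the absorption time in continuous time.

Our first result completes the moment expansion of [10]. Write $\kappa_r(n)$ for the $r$th cumulant of $X_n$.

**Theorem 1.1 (Moments and cumulants).** *For each $r\in\mathbb N$ there are polynomials $M_r$ of degree $2r$ and $P_r$ of degree at most $r+1$ such that*
$$\mathbb EX_n^r=M_r(\ell_n)+O(n^{-1}\log^{2r}n),\qquad \kappa_r(n)=P_r(\ell_n)+O(n^{-1}\log^{2r}n).$$
*If $b\ne1$, the first remainder is asymptotic to $2r(1-b)(2m_1)^{-r}n^{-1}\log^{2r}n$. The coefficient of $x^{r+1}$ in $P_r$ is $\rho^{(r)}(0)/(r+1)$, and all non-constant coefficients of $P_r$ are determined by (8) below. In particular,*
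$$P_1(x)-P_1(0)=\frac{x^2}{2m_1}+\frac{m_2x}{2m_1^2},$$
$$P_2(x)-P_2(0)=\frac{m_2x^3}{3m_1^3}+\Big(\frac{m_2^2}{m_1^4}-\frac{m_3}{2m_1^3}-\frac1{2m_1}\Big)x^2+\Big(\frac{5m_2^3}{4m_1^5}-\frac{4m_2m_3}{3m_1^4}+\frac{m_4}{4m_1^3}-\frac{m_2}{2m_1^2}\Big)x.$$

The next theorem describes all point probabilities. Put
$$W_n(\varepsilon):=\int_0^{\ell_n}\rho(\varepsilon y)\,\mathrm dy,\qquad a_n:=\frac{n+b-1}n\,h_n,\qquad \tau(t):=\sum_{r\ge1}\frac{e^{-rt}}{r+1}\quad(t>0).$$
Let $\vartheta:\mathbb R\to(0,\infty)$ be the inverse of $-\log\tau$. For $z>0$ and $m,n\ge2$, set
$$t_m:=\vartheta(\log(z/a_m)),\qquad U_n(z):=\big(e^{t_n}|\tau'(t_n)|\big)^{-1/2}e^{t_2+\dots+t_n}.$$

**Theorem 1.2 (Point probabilities).** *There are continuous positive functions $C_-$ on $[0,1)$ and $C_+$ on $(1,\infty]$, with $C_-(0)=\Gamma(b)$ and $C_+(\infty)=\Gamma(b)/\sqrt2$, such that the following holds as $n\to\infty$, for $k=k(n)\in\{1,\dots,n-1\}$.*

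(i) *Let $k=O(\log\log n)$. Put $x:=\log\log n$ and define $r\in[0,1)$ by $rx/(1-r)^2=k-1$. Then*
$$\mathbb P\{X_n=k\}\sim\frac{C_-(r)}{n^b\log n}\,[z^{k-1}]\,e^{xz/(1-z)}.$$

(ii) *Let $k/\log\log n\to\infty$ and $\log k/\log n\to0$. Then $(1-\varepsilon)W_n'(\varepsilon)=k$ has a solution $\varepsilon=\varepsilon_n\to0$, and for any such solution*
$$\mathbb P\{X_n=k\}\sim\Big(\frac{m_1\rho'(\varepsilon\ell_n)}{2\pi W_n''(\varepsilon)}\Big)^{1/2}e^{W_n(\varepsilon)}(1-\varepsilon)^k.$$

(iii) *Let $\liminf\log k/\log n>0$ and $n-k\to\infty$. Define $z$ by $\sum_{m=2}^n\vartheta'(\log(z/a_m))=k$, and put $\sigma^2:=\sum_{m=2}^n\vartheta''(\log(z/a_m))$. Then $\liminf z>1$ and*
$$\mathbb P\{X_n=k\}\sim\frac{C_+(z)\,U_n(z)}{\sqrt{2\pi}\,\sigma\,w_nz^k}.$$

(iv) *For fixed $j\ge0$,*
$$\mathbb P\{X_n=n-1-j\}\sim\frac{\Gamma(b)}{w_n\prod_{m=2}^n(2a_m)}\,\frac{(\frac43n\log n)^j}{j!}.$$

Every sequence $k(n)$ has a subsequence covered by one of the four cases. Case (ii) is fully explicit and contains the central and large deviation ranges. To state the latter, put
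$$\chi(\theta):=\int_0^1\rho(\theta u)\,\mathrm du,\qquad I(y):=\sup_{\theta\in\mathbb R}(\theta y-\chi(\theta)).$$

**Corollary 1.3 (Large deviations).** *The sequence $X_n/\log^2n$ satisfies the large deviation principle with speed $\log n$ and rate function $I$. If $y=k/\ell_n^2$ stays in a compact subset of $(0,\infty)$ and $\chi'(\theta)=y$, then*
$$\mathbb P\{X_n=k\}\sim\Big(\frac{m_1\rho'(\theta)}{2\pi\chi''(\theta)\ell_n^3}\Big)^{1/2}e^{-\ell_nI(y)-y\theta^2/2}.$$

Finally, let $\varphi$ and $\mathcal N$ be the standard normal density and distribution function, and let $H_r$ be the monic Hermite polynomials. Put $\sigma_n^2:=\kappa_2(n)$ and $\gamma_r:=\kappa_r(n)/\sigma_n^r$. By Theorem 1.1, $\gamma_r=O(\log^{1-r/2}n)$.

**Theorem 1.4 (Edgeworth expansion and rate of convergence).** *For each $N\ge0$, uniformly in $k\in\mathbb Z$ and with $x=(k-\mathbb EX_n)/\sigma_n$,*
$$\sigma_n\mathbb P\{X_n=k\}=\varphi(x)\sum H_{3j_1+\dots+(N+2)j_N}(x)\prod_{l=1}^N\frac1{j_l!}\Big(\frac{\gamma_{l+2}}{(l+2)!}\Big)^{j_l}+O(\log^{-(N+1)/2}n),$$
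*where the sum is over $j_l\ge0$ with $\sum lj_l\le N$. Moreover, $3m_2^2>m_1m_3$ and*
$$\sup_x\Big|\mathbb P\Big\{\frac{X_n-\mathbb EX_n}{\sigma_n}\le x\Big\}-\mathcal N(x)\Big|=\frac{\sqrt3\,(3m_2^2-m_1m_3)}{8\sqrt{2\pi m_1m_2^3\log n}}+O\Big(\frac1{\log n}\Big).$$

***Remark 1.5.*** The proofs use only (1) and (2), which answers the question in [10] mentioned above. The constants $P_r(0)$ and the functions $C_\pm$ are obtained as limits. We have no closed forms for them.

***Remark 1.6.*** Our approximations are of Liouville–Green (WKB) type. Comparison with sub- and supersolutions is the recurrence method of [2]. The positive recursion for differences in Lemma A.1 follows an idea of Brandenberger, Chin and Mossel [3]. Lemma A.2 is a Markov chain variant of the extraction of a Bernoulli part [12].

Below, $c$ and $C$ are positive constants depending only on $b$ and on parameters declared fixed. We write $f\asymp g$ if $cg\le f\le Cg$.

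## 2. Proof of Theorem 1.1

Put $(Qv)_n:=\sum_{j<n}q_{nj}(v_j-v_n)$ and $G_n(z):=\mathbb Ez^{X_n}$. For $z=1/(1-\varepsilon)$, recursion (2) reads
$$(QG)_n+\varepsilon h_nG_n=0,\qquad G_1=1.\tag{3}$$
Our test functions are
$$f_s(n):=e^{c_bs}\,\frac{\Gamma(n+b-1+s)}{\Gamma(n+b-1)}=:e^{s\ell_n+d_n(s)}.$$
Comparing coefficients of $x^n$ in $-(1-x)^{-\beta}\log(1-x)=\partial_\beta(1-x)^{-\beta}$, with $\beta=b+s$, gives
$$\sum_{j<n}q_{nj}f_s(j)+\frac{nf_s(n)}{n+b-1}=f_s(n+1)\big(\Psi(n+b+s)-\Psi(b+s)\big).$$
Hence, as an identity of meromorphic functions,
$$(Qf_s)_n=(e_n(s)-\Phi(s))f_s(n),\tag{4}$$
$$e_n(s):=\Psi(n+b+s)-\Psi(n+b)+s\,\frac{\Psi(n+b+s)-\Psi(b+s)}{n+b-1}.\tag{5}$$

Let $\mathcal R_p$ be the space of sequences $v_n\to0$ with $\Delta v_n:=v_{n+1}-v_n=O(n^{-2}\log^pn)$. Such sequences are $O(n^{-1}\log^pn)$. Multiplication by $\ell_n$ maps $\mathcal R_p$ into $\mathcal R_{p+1}$, and $\mathcal R_p\mathcal R_{p'}\subset\mathcal R_0$.

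For a polynomial $A$ of degree $p\ge1$, put
$$A^*(n):=A(\partial_s)f_s(n)|_{s=0},\qquad \mathcal LA(x):=\int(A(x)-A(x-y))\mu(\mathrm dy).$$
Then $\mathcal L=\Phi(\mathrm d/\mathrm dx)$ maps the polynomials of degree $p$ onto those of degree $p-1$, and its kernel consists of the constants.

The sequences $h_n-\ell_n$, $d_n^{(j)}(0)$ and $e_n'(0)-n^{-1}\log n$ lie in $\mathcal R_0$. Also $e_n(0)=0$ and $e_n^{(j)}(0)\in\mathcal R_1$. Differentiating (4) therefore gives
$$A^*(n)-A(\ell_n)\in\mathcal R_{p-1},\qquad (QA^*)_n+\mathcal LA(\ell_n)-\frac{\log n}nA'(\ell_n)\in\mathcal R_{p-1}.\tag{6}$$

**Proof of Theorem 1.1.** Let $g_r(n):=[\varepsilon^r]\,\mathbb E(1-\varepsilon)^{-X_n}$. By (3), $g_0=1$ and $Qg_r=-hg_{r-1}$. We claim that there are polynomials $A_r$ of degree $2r$ with
$$A_0=1,\qquad \mathcal LA_r=xA_{r-1},\qquad g_r(n)-A_r(\ell_n)\in\mathcal R_{2r}.\tag{7}$$
Given $A_{r-1}$, take any solution $A_r$ of the second equation and put $v:=g_r-A_r^*$. By (6) and the induction hypothesis,
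$$(Qv)_n+n^{-1}\log n\,A_r'(\ell_n)\in\mathcal R_{2r-1}.$$
Lemma A.1 shows that $v$ is a constant plus an element of $\mathcal R_{2r}$. Absorbing the constant into $A_r$ proves (7).

The leading coefficient of $r!A_r$ is $(2m_1)^{-r}$. Since $\mathbb EX_n^r$ equals $r!g_r(n)$ plus a linear combination of the $g_j(n)$ with $j<r$, the moment expansion follows.

If $b\ne1$, then $\Phi(-1)=1/(1-b)$. Let $y_n:=e^{c_b}\partial_s^{2r}f_s(n)|_{s=-1}$. Both $y_n$ and $-(1-b)(Qy)_n$ equal $n^{-1}\log^{2r}n$ modulo $\mathcal R_{2r-1}$, by (4). Hence $Q$ maps $r!v-2r(1-b)(2m_1)^{-r}y$ into $\mathcal R_{2r-1}$. Another application of Lemma A.1 gives the stated asymptotics of the remainder.

Next, define polynomials $c_r$ by the formal identity $\sum_{r\ge1}c_r\varepsilon^r=\log\sum_{r\ge0}A_r\varepsilon^r$. By (7), the coefficient of $\varepsilon^r$ in $\log\mathbb E(1-\varepsilon)^{-X_n}$ is $c_r(\ell_n)$ modulo $\mathcal R_{2r}$. This gives the cumulant expansion, with the polynomials $P_r$ determined by
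$$\begin{gathered}\int\Big(1-\exp\sum_{r\ge1}\varepsilon^r\big(c_r(x-y)-c_r(x)\big)\Big)\mu(\mathrm dy)=\varepsilon x,\\ P_r=r!\,[\zeta^r]\sum_{j\ge1}c_j\,(1-e^{-\zeta})^j.\end{gathered}\tag{8}$$
The first identity is $\mathcal L\sum A_r\varepsilon^r=\varepsilon x\sum A_r\varepsilon^r$, divided by $\sum A_r\varepsilon^r$.

Its coefficient of $\varepsilon$ is $\mathcal Lc_1=x$. For $r\ge2$, it expresses $\mathcal Lc_r$ through integrals of products $\prod_i(c_{r_i}(x-y)-c_{r_i}(x))$ with $r_i<r$ and $\sum r_i=r$. This determines $c_r'$, and by induction $\deg c_r\le r+1$.

Let $\rho_r$ be the coefficient of $x^r$ in $c_r'$. The terms of top degree in (8) give $\Phi(\sum\rho_r\theta^r)=\theta$, so $\rho_r=\rho^{(r)}(0)/r!$. The formulas for $P_1=c_1$ and $P_2=2c_2-c_1$ follow from $\mathcal Lc_1=x$ and $2\mathcal Lc_2=m_2(c_1')^2-m_3c_1'/m_1+m_4/(4m_1^2)$. ∎

## 3. Proofs of Theorem 1.2(ii) and Corollary 1.3

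For $z>0$, let $\widetilde{\mathbb P}$ be the law under which $X_n$ is the absorption time of the chain with transition probabilities $\tilde p_{ij}:=zp_{ij}G_j(z)/G_i(z)$. Then
$$\mathbb P\{X_n=k\}=z^{-k}G_n(z)\,\widetilde{\mathbb P}\{X_n=k\},\qquad \widetilde{\mathbb E}e^{uX_n}=G_n(ze^u)/G_n(z).\tag{9}$$
In this section $z=1/(1-\varepsilon)$, $\beta(\theta):=b+\rho(\theta)$ and $\beta_n:=\beta(\varepsilon\ell_n)$. The series for $\Psi'$ gives, for $x>0$,
$$\max(x^{-1},x^{-2})\le\Psi'(x)\asymp\frac{1+x}{x^2},\qquad \frac{1+x}{x^3}\asymp|\Psi''(x)|\le\frac{2\Psi'(x)}x.$$
Since $\rho'=1/\Psi'(\beta)$, both $\log\beta$ and $1/\beta$ are 1-Lipschitz. Also $\beta(\theta)\asymp e^\theta$ for $\theta\ge0$, and $\beta(\theta)\asymp1/(1+|\theta|)$ for $\theta\le0$. With $K(y):=y/(1+\max(-\varepsilon,0)y)$, we obtain for $y\ge0$
$$K(y)\asymp y\min(1,\beta(\varepsilon y)),\quad y\rho'(\varepsilon y)\asymp K(y)\beta(\varepsilon y),\quad y^2\rho''(\varepsilon y)\asymp K(y)^2\beta(\varepsilon y).\tag{10}$$

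**Proposition 3.1.** *There is $\varepsilon_0>0$ such that, uniformly in $n\ge1$ and $|\varepsilon|\le\varepsilon_0$,*
$$G_n(z)=\big(1+O(\sqrt{|\varepsilon|})\big)V_n,\qquad V_n:=(m_1\rho'(\varepsilon\ell_n))^{1/2}e^{W_n(\varepsilon)}.$$

**Proof.** The case $\varepsilon=0$ is trivial. Otherwise put $J_\beta(u):=\log\Gamma(\beta+u)-\log\Gamma(\beta)-u\Psi(\beta)$, so that $J_b'=\Phi$, and define
$$F_n:=\Big(\frac{m_1}{2\pi|\varepsilon|}\Big)^{1/2}\int f_s(n)e^{-J_b(s)/\varepsilon}\,|\mathrm ds|.$$
The contour is $(-b,\infty)$ if $\varepsilon>0$. If $\varepsilon<0$, it is any vertical line in $\operatorname{Re}s>-b$; the choice is immaterial by Cauchy's theorem.

*Step 1: $F_n$ is close to $V_n$.* Write $\beta=\beta_n$, $s_n=\beta-b$ and $\omega:=(|\varepsilon|/\Psi'(\beta))^{1/2}\le\beta\sqrt{|\varepsilon|}$. Substitute $s=s_n+u$, where $u=\omega v$ if $\varepsilon>0$ and $u=\mathrm i\omega v$ if $\varepsilon<0$. Since $\Phi(s_n)=\varepsilon\ell_n$ and $W_n=s_n\ell_n-J_b(s_n)/\varepsilon$,
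$$F_n=\frac{V_n}{\sqrt{2\pi}}\int\mathcal I(v)\,\mathrm dv,\qquad\mathcal I(v):=e^{-J_\beta(u)/\varepsilon+d_n(s)}.$$
For small $\varepsilon_0$ we have
$$\beta+1/\beta\le Cn^{1/20},\qquad |s|\le C\sqrt{|\varepsilon|}\,n^{1/10}(1+|v|).\tag{11}$$
Moreover, $d_n'(s)=O((1+|s|)/n)$. This holds for $\operatorname{Re}s>-b$ if $n\ge2$, and for $|s|\le b/2$ if $n=1$. Taylor's formula now gives
$$\mathcal I(v)=e^{-v^2/2}\big(1+O(\sqrt{|\varepsilon|}(1+|v|^3))\big),\qquad|v|\le|\varepsilon|^{-1/8}.$$
On the whole contour we claim that
$$|\mathcal I(v)|\,(1+\beta/|b+s|)\le C(1+v^2)^{-5}.\tag{12}$$
If $\varepsilon<0$, then $|b+s|\ge\beta$ and $|e^{d_n(s)}|\le e^{d_n(s_n)}\le C$. Also
$$|e^{J_\beta(u)}|^{-2}=\prod_{j\ge0}\Big(1+\frac{\omega^2v^2}{(\beta+j)^2}\Big)\ge1+|\varepsilon|v^2,$$
which gives (12) for $|\varepsilon|\le1/10$.

If $\varepsilon>0$, then $d_n''(s)\le J_\beta''(u)$, so $d_n(s)\le C+C\sqrt\varepsilon|v|+J_\beta(u)$. From $J_\beta''(u)\ge(\beta+u)^{-2}$ we get $\beta/(b+s)\le e^{1+J_\beta(u)}$. Finally, $J_\beta(\pm\omega)\ge\varepsilon/3$, so convexity gives $J_\beta(u)\ge\varepsilon|v|/3$ for $|v|\ge1$. These three bounds imply (12). Thus $F_n=(1+O(\sqrt{|\varepsilon|}))V_n$.

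*Step 2: $F_n$ almost solves (3).* The derivative in $s$ of $f_s(n)e^{-J_b(s)/\varepsilon}$ integrates to zero along the contour. By (4), $(QF)_n+\varepsilon h_nF_n$ is therefore the integral defining $F_n$ with the additional factor
$$e_n(s)+\varepsilon\big(h_n-c_b-\Psi(n+b-1+s)\big)=O\Big(\frac{|\varepsilon|+|s|(\log n+|b+s|^{-1})}n\Big),\qquad n\ge2.$$
By (11) and (12),
$$|(QF)_n+\varepsilon h_nF_n|\le C\sqrt{|\varepsilon|}\,n^{-1/2}F_n.\tag{13}$$

*Step 3: comparison.* Put $D_n:=2-n^{-1/4}$. For $1\le n-j\le\lceil n/(8(1+\beta_n))\rceil$ we have $F_j\asymp F_n$ and $q_{nj}\asymp1/(n-j)$. Therefore
$$\sum_{j<n}q_{nj}F_j(D_n-D_j)\ge\frac{cF_n}{n^{1/4}(1+\beta_n)}\ge cn^{-1/2}F_n.$$
The left-hand side equals $D_n((Q+\varepsilon h)F)_n-((Q+\varepsilon h)(FD))_n$.

Let $F^\pm:=F(1\pm A\sqrt{|\varepsilon|}D)$, with $A$ large and then $\varepsilon_0$ small. By (13), $\pm((Q+\varepsilon h)F^\pm)_n\le0$ for $n\ge2$, and $F_1^-\le1\le F_1^+$. Induction in (3) gives $F_n^-\le G_n\le F_n^+$. ∎

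**Proposition 3.2.** *If $\varepsilon_0$ is small enough, then for $|\varepsilon|\le\varepsilon_0$, all large $n$ and $|\xi|\le\pi$,*
$$|\widetilde{\mathbb E}e^{\mathrm i\xi X_n}|\le C\exp\big(-cW_n''(\varepsilon)\min(\xi^2,K(\ell_n)^{-2})\big).$$

**Proof.** We verify condition (A) of Lemma A.2 with
$$B_m:=\int_0^{\ell_m}\beta(\varepsilon y)\,\mathrm dy,\qquad K_m:=K(\ell_m),\qquad v_m:=K_m^2,\qquad d:=\Big\lfloor\frac m{8(1+\beta_m)}\Big\rfloor.$$
The derivative of $\log\rho'(\varepsilon y)$ in $y$ is at most $2|\varepsilon|\beta(\varepsilon y)$ in absolute value. So (1) and Proposition 3.1 give, for large $i$,
$$\tilde p_{ij}\asymp\frac1{\ell_i}\Big(\frac1j+\frac1{i-j+1}\Big)e^{-\eta_{ij}(B_i-B_j)},\qquad\tfrac34\le\eta_{ij}\le\tfrac54.$$
Note that $B_m-B_{m-3d}\le C$ and $K_m\asymp\ell_m/(1+1/\beta_m)$. Since $i-j\asymp m-j$ for $j<m-2d$ and $m-d\le i\le m$, it suffices to show that, for $\eta\in[\frac12,\frac54]$,
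$$\sum_{j<m-2d}\Big(\frac1j+\frac1{m-j}\Big)e^{-\eta(B_m-B_j)}\asymp1+\frac1{\beta_m}.\tag{14}$$
Indeed, (14) yields the last two inequalities in (A). It also yields the first, because the terms $j\ge m-2d$ contribute only $O(d/\ell_m)$ there.

For the upper bound, the terms $j\ge m/2$ contribute $O(1)$, because $B_m-B_j\ge c\beta_m(m-j)/m$ for them. The other terms contribute $O(1+1/\beta_m)$, because $B_m-B_j\ge\min(\beta_1,\beta_m)\log(m/j)$.

For the lower bound, the terms $j\ge m-3d$ contribute at least $c$. If $\beta_m$ is small, then $1/(2\beta_m)\le\log m$, and $B_m-B_j\le1$ whenever $\log(m/j)\le1/(2\beta_m)$. These $j$ contribute at least $c/\beta_m$. This proves (14).

The resulting constant $C_0$ in (A) is independent of $m$ and $\varepsilon$. Choose $m_0$ large and $\varepsilon_0$ small, so that $K_m\ge4C_0$ for $m>m_0$. By (10), $\sum_{m_0<m\le n}v_m(B_m-B_{m-1})\ge cW_n''(\varepsilon)-C$. Lemma A.2 completes the proof. ∎

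**Proof of Theorem 1.2(ii).** For fixed $\delta>0$, (10) gives $W_n'(-\delta)=O(\log\log n)$ and $W_n'(\delta)\ge cn^\delta$. Hence a solution $\varepsilon\to0$ exists.

Put $\sigma^2:=W_n''(\varepsilon)$ and $K_n:=K(\ell_n)$, so that $K_n\to\infty$. Integrating (10) over $[\ell_n/2,\ell_n]$ gives $\sigma^2\ge cK_n^3$. Next, for fixed $R$, the set $\{y\ge0:K(y)\le R\}$ eventually lies in $[0,2R]$. So (10) also gives $W_n'(\varepsilon)=o(\sigma^2)$.

Fix $u\in\mathbb R$. Replacing $z$ by $ze^{u/\sigma}$ replaces $\varepsilon$ by $\varepsilon'=\varepsilon+(1-\varepsilon)u/\sigma+O(\sigma^{-2})$. For $y\in[0,\ell_n]$,
$$|\varepsilon'-\varepsilon|\,y\min(1,\beta(\varepsilon y))=O(K_n/\sigma)\to0.$$
By the two Lipschitz properties, $\beta(\varepsilon y)$ changes only by a factor $1+o(1)$ as $\varepsilon$ moves to $\varepsilon'$, uniformly in $y$. The same is then true of $\rho'(\varepsilon y)$ and $\rho''(\varepsilon y)$. Taylor's formula gives
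$$W_n(\varepsilon')-W_n(\varepsilon)=ku/\sigma+u^2/2+o(1).$$
By (9) and Proposition 3.1, $\widetilde{\mathbb E}e^{u(X_n-k)/\sigma}\to e^{u^2/2}$. Proposition 3.2 and Lemma A.3 yield $\widetilde{\mathbb P}\{X_n=k\}\sim(2\pi\sigma^2)^{-1/2}$. Insert this and Proposition 3.1 into (9). ∎

**Proof of Corollary 1.3.** We have $W_n(\theta/\ell_n)=\ell_n\chi(\theta)$. By Proposition 3.1, $\ell_n^{-1}\log\mathbb Ee^{\theta X_n/\ell_n}\to\chi(\theta)$ for all real $\theta$. Since $\chi$ is finite and differentiable, the Gärtner–Ellis theorem [5] applies.

Further, $\chi''>0$ and $\chi'$ maps $\mathbb R$ onto $(0,\infty)$. In Theorem 1.2(ii) we may thus take $\varepsilon\ell_n=\theta+O(1/\ell_n)$. Then $W_n''(\varepsilon)\sim\ell_n^3\chi''(\theta)$ and $W_n(\varepsilon)+k\log(1-\varepsilon)=-\ell_nI(y)-y\theta^2/2+o(1)$. ∎

## 4. Proof of Theorem 1.2(i), (iii) and (iv)

With $u_n:=w_nG_n(z)$, recursion (2) becomes
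$$a_nu_n=z\sum_{j<n}\frac{u_j}{n-j+1},\qquad u_1=\Gamma(b).\tag{15}$$
Here $a_n=n^{-1}\sum_{i=0}^{n-2}(n-1-i)/(b+i)=\log n+O(1)$ is increasing.

**Proof of (i).** Let $z$ be complex with $|z|\le r_0$, where $r_0<1$ is fixed. Put $\lambda(z):=z/(1-z)$, $\bar\lambda:=\lambda(|z|)$ and $L_n:=\log n$. Define $Y_n:=nu_n/z$ for $n\ge2$, and $S_n:=\sum_{j<n}u_j$. Multiplying (15) by $n+1=(n-j+1)+j$ gives
$$(L_n+O(1))Y_n=S_n+\frac{\Gamma(b)}n+z\sum_{j=2}^{n-1}\frac{Y_j}{n-j+1},\qquad S_n=\Gamma(b)+z\sum_{j=2}^{n-1}\frac{Y_j}j.\tag{16}$$
We use repeatedly that $\sum_{j=2}^{n-1}L_j^p/(n-j+1)=L_n^{p+1}+O(L_n^p)$, uniformly for bounded real $p$.

Take $\alpha:=\bar\lambda+1/4$. Then $|z|(1+1/\alpha)\le1-c$, so induction in (16) gives $Y_n=O(L_n^{\alpha-1})$. It follows that $S_n=O(L_n^\alpha)$, and that $S_n-S_j=O(L_n^{\alpha-1}(n-j)/n)$ for $n/2\le j\le n$. Therefore $E_n:=Y_n-S_n/((1-z)L_n)$ satisfies
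$$(L_n+O(1))E_n=z\sum_{j=2}^{n-1}\frac{E_j}{n-j+1}+O(L_n^{\alpha-1}).$$
A second induction gives $E_n=O(L_n^{\alpha-2})$. Thus $S_{n+1}=S_n(1+\lambda(z)/(nL_n))+O(L_n^{\alpha-2}/n)$, and so
$$\Delta\big(S_nL_n^{-\lambda(z)}\big)=O\big(n^{-1}L_n^{\alpha-2-\operatorname{Re}\lambda(z)}\big).$$

On the set $\Omega:=\{|z|\le r_0:\operatorname{Re}\lambda(z)\ge\bar\lambda-1/2\}$ these increments are uniformly summable. Hence $S_n=(1-z)C_-(z)L_n^{\lambda(z)}+O(L_n^{\bar\lambda-3/4})$ there, with $C_-$ continuous and $C_-(0)=\Gamma(b)$. Outside $\Omega$, summation gives $S_n=O(L_n^{\bar\lambda-1/2})$. Altogether,
$$L_nY_n=C_-(z)L_n^{\lambda(z)}\mathbf 1_\Omega(z)+O(L_n^{\bar\lambda-1/2}).\tag{17}$$

For $z\in[0,1)$ we also have $S_n\ge cL_n^{\lambda(z)-1/4}$. This is trivial if $\lambda(z)\le1/4$. Otherwise it follows from the first induction, with reversed inequalities and $\alpha=\lambda(z)-1/4$. Hence $C_-(z)>0$.

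Now $nw_n\mathbb P\{X_n=k\}=[z^{k-1}]Y_n$ and $nw_n\sim n^b$. For $k=1$, take $z=0$ in (17). For $k\ge2$, apply Cauchy's formula on the circle $z=re^{\mathrm i\xi}$. Here $r$ stays away from $1$, $r\asymp k/x$, and $|e^{x\lambda(z)}|\le e^{x\lambda(r)-ck\xi^2}$. Since $r/\sqrt k\to0$ and $C_-$ is uniformly continuous on $\Omega$, (17) gives
$$[z^{k-1}]L_nY_n=C_-(r)[z^{k-1}]e^{x\lambda(z)}+o\big(k^{-1/2}r^{1-k}e^{x\lambda(r)}\big).$$

It remains to check that $r^{k-1}e^{-x\lambda(r)}[z^{k-1}]e^{x\lambda(z)}\ge ck^{-1/2}$. The left-hand side is the probability that a compound Poisson variable equals its mean $k-1$, and each cumulant of this variable is $\asymp k$. If $k\to\infty$, Lemma A.3 applies with $K=1$. For bounded $k$, use the lower bound $(rx)^{k-1}e^{-x\lambda(r)}/(k-1)!$. ∎

**Proof of (iii).** Fix $z_1>1$ and put $\gamma:=1-1/z_1$. All estimates are uniform in $z\ge z_1$.

*Step 1: basic estimates.* Write $\hat t:=\min(t,1)$, $\tau_r:=|\tau^{(r)}|$ and $K:=1+\tau(t)$. We have $\tau\asymp Ke^{-t}$ and $\tau_r\asymp e^{-t}\hat t^{-r}$ for $r\ge1$, and $\tau(t)=\log(1/t)+O(1)$ as $t\to0$. Considering $t\to0$ and $t\to\infty$ separately, we find that, at the point where $\vartheta=t$,
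$$\vartheta'=\frac\tau{\tau_1}\asymp K\hat t,\qquad\vartheta''=\vartheta'\Big(\frac{\tau\tau_2}{\tau_1^2}-1\Big)\asymp K^2\hat te^{-t},\qquad|\vartheta'''|\le CK\vartheta''.\tag{18}$$
The sequence $t_m$ decreases, $m\hat t_m\ge cm^\gamma$, and $K_m:=1+a_m/z\le C\log m$.

Extend $a_m$ to real $m$ by (1), and let $\alpha_m:=-\frac12\log(e^{t_m}\tau_1(t_m))=\frac12\log\hat t_m+O(1)$. For large $m$, with primes denoting derivatives in $m$, (18) gives
$$t_m'=O\Big(\frac{\hat t_m}m\Big),\quad t_m''=O\Big(\frac{\hat t_m}{m^2}\Big),\quad\alpha_m'=\frac{t_m'}2\Big(\frac{\tau_2}{\tau_1}-1\Big)=O\Big(\frac1m\Big),\quad\alpha_m''=O\Big(\frac1{m^2}\Big).$$
Put $U_1:=1$ and $d=d_m:=\lceil1/t_m\rceil$. It follows that
$$\frac{U_j}{U_m}\le Ce^{-\frac34(t_{j+1}+\dots+t_m)}\quad(j<m),\qquad\frac{U_{m-r}}{U_m}\asymp e^{-rt_m}\quad(r\le5d).\tag{19}$$

Consider any transition probabilities comparable to $U_j/((i-j+1)\tau(t_i)U_i)$. Take $B_m:=\hat t_2+\dots+\hat t_m$ and $v_m:=K_m^2e^{-t_m}$.

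- If $t_m\le1$, then (19) gives the displayed inequalities in condition (A) of Lemma A.2. For the lower bound, use $m-3d\le j<m-2d$. The requirement $K_m\ge4C_0$ holds once $t_m\le t_*$, for a suitable constant $t_*>0$.
- If $t_m>t_*$, then condition (B) holds. Indeed, for $i\in\{m-1,m\}$ the probability of a step from $i$ to $j$ is $\asymp e^{-(t_{j+1}+\dots+t_{i-1})}/(i-j+1)$.

*Step 2: $U_m$ almost solves (15).* For $r\le m/2$, the quantity $\log(U_{m-r}/U_m)+rt_m$ is bounded above and equals
$$t_m'\frac{r(r-1)}2-r\alpha_m'+O\Big(\frac{r^3\hat t_m+r^2}{m^2}\Big).$$
Exponentiate, multiply by $e^{-rt_m}/(r+1)$ and sum over $r$. The first-order terms cancel, since they sum to $t_m'(\tau_2-\tau_1)/2-\alpha_m'\tau_1=0$. The remaining terms are $O(e^{-t_m}(m\hat t_m)^{-2})$, and so are the tails $r>m/2$, by (19). As $\tau(t_m)=a_m/z$,
$$\frac z{a_m}\sum_{j<m}\frac{U_j}{(m-j+1)U_m}=1+\delta_m,\qquad|\delta_m|\le\frac C{K_m(m\hat t_m)^2}\le\frac{Cd_m}{K_mm^{1+\gamma}}.\tag{20}$$

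*Step 3: $R_n:=u_n/U_n$ converges uniformly.* Let $(N_r)$ be the chain whose transition probabilities $\hat p_{mj}$ are proportional to $U_j/(m-j+1)$. Let $T$ be its entrance time into $[1,M]$, where $M$ is large. By (15) and (20), $R_m=(1+\delta_m)\sum_j\hat p_{mj}R_j$.

From a state $m>M$, the steps of size at most $d_m$ increase $\max(N_r,M/2)^{-\gamma}$ in expectation by at least $cd_m/(K_mm^{1+\gamma})\ge c|\delta_m|$. Hence $\mathbb E\sum_{r<T}|\delta_{N_r}|\le CM^{-\gamma}$. For $N_0=n>M$,
$$R_n=\mathbb ER_{N_T}+\mathbb E\sum_{r<T}\frac{\delta_{N_r}R_{N_r}}{1+\delta_{N_r}}=\mathbb E\Big(R_{N_T}\prod_{r<T}(1+\delta_{N_r})\Big).$$
Each $R_j$ is positive and continuous on $[z_1,\infty]$, and $R_j(\infty)=\Gamma(b)/\sqrt2$ for $j\ge2$. Take one large fixed $M$. The first representation bounds $\max_{j\le n}R_j$ from above, and the second bounds $R_n$ from below. Thus $R_n\asymp1$, and for all large $M$
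$$R_n=\mathbb ER_{N_T}+O(M^{-\gamma}).\tag{21}$$

Given the preceding state $m$, the law of $N_T$ is proportional to $U_j/(m-j+1)$ on $j\le M$, and $1/(m-j+1)$ increases with $j$. So (19) gives $\mathbb P\{N_T<M/2\}=O(M^{-\gamma})$. Write $d=d_M$. We claim that, for $n\ge2M$,
$$\mathbb P\{N_T=j\}\ge c/d,\qquad M-d<j\le M.$$
If $d=1$, this follows from the same description of $N_T$.

If $d>1$, that description shows that the chain enters $[1,M+3d]$ at some $m>M+2d$ with probability at least $c$. By the first inequality in (A), it then visits $[m-d,m]$ at least $cK_M$ times in expectation. At each visit it jumps to a given $j\in(M-d,M]$ with probability at least $c/(K_Md)$. This proves the claim.

Let $O_M:=\sup_{n,n'\ge M}|R_n-R_{n'}|$. Together with (21), the last two estimates give $O_{2M}\le(1-c)O_{M/2}+O(M^{-\gamma})$. Hence $R_n$ converges uniformly on $[z_1,\infty]$ to a positive continuous function, which we call $C_+$.

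*Step 4: conclusion.* The sum defining $z$ in (iii) increases from $0$ to $n-1$. At $z=z_1$ it is $O(n^\gamma\log n)$. Taking $z_1$ close to $1$, we may therefore assume that $\liminf z>z_1$.

If $t_n\le1$, then (18) gives $\sigma^2\ge cn^\gamma$. If $t_n>1$, then $K_n=O(1)$ and $\sigma^2\asymp\sum e^{-t_m}\asymp\sum(1-\vartheta')=n-1-k$. In both cases $\sigma\to\infty$ and $K_n=O(\sigma^{2/3})$.

By (18), replacing $z$ by $ze^{u/\sigma}$ changes $t_2+\dots+t_n$ by $ku/\sigma+u^2/2+o(1)$, and changes $\alpha_n$ by $O(K_n/\sigma)$. Step 3 and (9) thus give $\widetilde{\mathbb E}e^{u(X_n-k)/\sigma}\to e^{u^2/2}$.

Since $R_n\asymp1$, Step 1 applies to $\tilde p_{ij}$. Also $\sum v_m(B_m-B_{m-1})\asymp\sigma^2$ by (18). Lemmas A.2 and A.3 yield $\widetilde{\mathbb P}\{X_n=k\}\sim(2\pi\sigma^2)^{-1/2}$, and (9) finishes the proof. ∎

**Proof of (iv).** By (15), the path visiting every state has probability $\Gamma(b)w_n^{-1}\prod_{m=2}^n(2a_m)^{-1}$. Suppose a path skips a set $S\subset\{2,\dots,n-1\}$ of $j$ states. Its probability is obtained by multiplying by $\prod_{m\in S}2a_m$, and by $2/(r+2)$ for each maximal run of $r$ consecutive elements of $S$. Only $O(n^{j-1})$ sets contain a run with $r\ge2$. The sum of the multipliers is therefore asymptotic to $(\frac43\sum_{m<n}a_m)^j/j!$. ∎

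## 5. Proof of Theorem 1.4

Write $L:=\log n$. Proposition 3.2 with $\varepsilon=0$ gives
$$|\mathbb Ee^{\mathrm i\xi X_n}|\le Ce^{-cL^{1/5}},\qquad L^{-7/5}\le|\xi|\le\pi.\tag{22}$$
For smaller $\xi$, fix a large integer $R$ and put, for $m\le n$,
$$F_m(\zeta):=\exp\sum_{r=1}^R\kappa_r(m)\frac{\zeta^r}{r!},\qquad Z_m(\zeta):=e^\zeta\sum_{j<m}p_{mj}\frac{F_j(\zeta)}{F_m(\zeta)}-1.$$
By (2), the entire function $Z_m$ vanishes at $0$ to order at least $R+1$.

Theorem 1.1 gives $|\kappa_r(m)-\kappa_r(j)|\le CL^r\log(m/j)+C$. So for a small fixed $\delta$ and $|\zeta|\le\delta/L$,
$$|Z_m(\zeta)|\le C\sum_{j<m}p_{mj}(m/j)^{b/2}\le C.$$
The Schwarz lemma then gives $|Z_m(\zeta)|\le C(L|\zeta|)^{R+1}$.

Theorem 1.1 also shows that $|F_m(\mathrm i\xi)|\le C$ for real $|\xi|\le\delta/L$. Indeed, $\kappa_2(m)\ge c\log^3(2m)-C$, while the higher even cumulants contribute $O(\delta^2\xi^2\log^3(2m))$ to the exponent. Iterating (2), we obtain
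$$|\mathbb Ee^{\mathrm i\xi X_n}-F_n(\mathrm i\xi)|\le C(L|\xi|)^{R+1}\,\mathbb EX_n\le CL^2(L|\xi|)^{R+1}.\tag{23}$$
For $|\xi|\le L^{-7/5}$ and $R$ large, this is at most $C|\xi|$ times any prescribed negative power of $L$.

Put $u=\sigma_n\xi$, so that $u=O(L^{1/10})$ in this range. Then
$$e^{-\mathrm i\xi\mathbb EX_n}F_n(\mathrm i\xi)=\exp\Big(-\frac{u^2}2+\sum_{r=3}^R\gamma_r\frac{(\mathrm iu)^r}{r!}\Big),\qquad\gamma_r=O(L^{1-r/2}).$$
Expand the exponential of the sum, keeping the products $\prod\gamma_{l+2}^{j_l}$ with $\sum lj_l\le N$. The error is $O(L^{-(N+1)/2}(|u|+|u|^{3N+3})e^{-u^2/4})$. Fourier inversion over $|\xi|\le\pi$, together with (22) and (23), gives the local expansion.

The same estimates with $N=1$, and Esseen's smoothing inequality [13, Chapter V] with cut-off $|u|\le L$, give, uniformly in $x$,
$$\mathbb P\{X_n-\mathbb EX_n\le\sigma_nx\}=\mathcal N(x)+\frac{\gamma_3}6(1-x^2)\varphi(x)+O(1/L).$$
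The maximum of $|1-x^2|\varphi(x)$ is $(2\pi)^{-1/2}$. By Theorem 1.1, $\kappa_3(n)=(3m_2^2-m_1m_3)L^4/(4m_1^5)+O(L^3)$, which gives the stated constant.

This constant is positive. Indeed, $2b\zeta(3,b)\ge b^{-1}+b^{-2}>\zeta(2,b)$ and $\zeta(3,b)\ge b\zeta(4,b)$. Multiplying gives $2\zeta(3,b)^2>\zeta(2,b)\zeta(4,b)$, that is, $3m_2^2>m_1m_3$. ∎

## Appendix

**Lemma A.1.** *Let $p\ge0$ be an integer. If $Qv\in\mathcal R_p$, then $v$ is a constant plus an element of $\mathcal R_p$.*

**Proof.** For $n\ge2$ put
$$(\mathcal Mv)_n:=\frac n{n+b}(Qv)_n-(Qv)_{n+1}=h_{n+1}\Delta v_n-\sum_{j<n}\Big(\frac n{n+b}q_{nj}-q_{n+1,j}\Big)(v_n-v_j).$$
The ratio $q_{n+1,j}/q_{nj}$ decreases in $j$ and equals $n/(n+b)$ at $j=1$. Thus
$$(\mathcal Mv)_n=h_{n+1}\Delta v_n-\sum_{i=2}^{n-1}D_{ni}\Delta v_i,\qquad D_{ni}\ge0,\tag{24}$$
and $v_1$ does not appear. By assumption, $(\mathcal Mv)_n=O(n^{-2}\log^pn)$.

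From (4) and (5), uniformly for complex $s$ near $-1$,
$$(\mathcal Mf_s)_n=\frac{f_s(n)}n\Big((b+s)\Phi(s)+O\Big(\frac{\log n}n\Big)\Big).$$
Here $\Psi(b+s)$ enters only through the product $(b+s)\Psi(b+s)$, so the formula is also valid for $b=1$. The function $(b+s)\Phi(s)$ is analytic near $s=-1$ and equals $-1$ there.

For $n\ge2$ put $y_n:=-(\partial_s^pf_s(n)+Af_s(n))|_{s=-1}$. Since $\Delta f_s(n)=sf_s(n)/(n+b-1)$, we can choose $A>0$ so that $\Delta y_n\asymp n^{-2}\log^pn$ for all $n\ge2$. By Cauchy's estimates, $(\mathcal My)_n\ge cn^{-2}\log^pn$ for large $n$. Induction in (24) now gives $|\Delta v_n|\le C\Delta y_n$. ∎

**Lemma A.2.** *Let $(N_r)$ be a strictly decreasing Markov chain on $\mathbb N$, absorbed at $1$, with transition probabilities $\tilde p_{ij}$. Let $Y_m$ be its absorption time from $m$. Let $(B_m)$ and $(v_m)_{m>m_0}$ be nondecreasing, with $v_m\ge0$, and let $K,C_0,C_1\ge1$. Suppose that each $m\in(m_0,n]$ satisfies one of the following conditions.*

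(A) *There are $K_m\in[4C_0,K]$ and $d\in\mathbb N$ such that $v_m\le C_0K_m^2$, $B_m-B_{m-2d}\le C_0$ and, for $m-d\le i\le m$,*
$$\sum_j\tilde p_{ij}\min(i-j,d)\le\frac{C_0d}{K_m},\qquad\sum_{j<m-2d}\tilde p_{ij}e^{(B_m-B_j)/4}\le\frac{C_0}{K_m},\qquad\sum_{j<m-2d}\ \min_{m-d\le l\le m}\tilde p_{lj}\ge\frac1{C_0K_m}.$$

(B) *$v_m\le C_1\min(\tilde p_{m,m-2},\ \tilde p_{m,m-1}\tilde p_{m-1,m-2})$, and $\sum_j\tilde p_{ij}e^{(B_m-B_j)/4}\le C_1$ for $i\in\{m-1,m\}$.*

*Then there is $\delta=\delta(C_0,C_1)>0$ such that, for $|\xi|\le\pi$,*
$$|\mathbb Ee^{\mathrm i\xi Y_n}|\le g_n:=\exp\Big(-\delta\min(\xi^2,K^{-2})\sum_{m_0<m\le n}v_m(B_m-B_{m-1})\Big).$$

**Proof.** Put $\eta_m:=v_m\min(\xi^2,K^{-2})$, so that $\eta_m\le C$. For the chain started at $m>m_0$, we construct a stopping time $T\ge1$ with
$$\mathbb Ee^{(B_m-B_{N_T})/4}\le C,\qquad\sum_j\big(\mathbb P\{N_T=j\}-|\mathbb E(e^{\mathrm i\xi T};N_T=j)|\big)\ge c\eta_m.\tag{25}$$
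We use the elementary bound $k-|\sum_{r=1}^ke^{\mathrm ir\xi}|\ge ck\min(1,k^2\xi^2)$, valid for $k\ge2$.

Under (A), let $T$ be the first time below $m-d$. The third inequality gives $\mathbb ET\le C_0K_m$, and the second then gives the first part of (25). The first inequality and Markov's inequality give $\mathbb P\{T\le r\}\le C_0r/K_m$. Put $k:=\lfloor K_m/(2C_0)\rfloor\ge2$. For $1\le r\le k$ and $j<m-2d$,
$$\mathbb P\{T=r,N_T=j\}\ge\tfrac12\min_{m-d\le l\le m}\tilde p_{lj}.$$
So the sum in (25) is at least $c\min(1,K_m^2\xi^2)\ge c\eta_m$.

Under (B), let $T$ be the first time below $m-1$. Then $T\le2$, and $\mathbb P\{T=r,N_T=m-2\}\ge v_m/C_1$ for $r=1,2$. Again (25) follows.

We now prove $|\mathbb Ee^{\mathrm i\xi Y_m}|\le g_m$ by induction. This is trivial for $m\le m_0$. For $j<m$ we have $1\le g_j/g_m\le e^{\delta\eta_m(B_m-B_j)}$. For small $\delta$, the strong Markov property, (25) and Jensen's inequality give
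$$|\mathbb Ee^{\mathrm i\xi Y_m}|\le\mathbb Eg_{N_T}-c\eta_mg_m\le g_m(1+C\delta\eta_m-c\eta_m)\le g_m.\qquad∎$$

**Lemma A.3.** *Consider a sequence of integer-valued random variables $Y$, integers $k$ and numbers $\sigma\to\infty$ and $K=O(\sigma^{2/3})$. Suppose that $\mathbb Ee^{u(Y-k)/\sigma}\to e^{u^2/2}$ for every real $u$, and that $|\mathbb Ee^{\mathrm i\xi Y}|\le C\exp(-c\sigma^2\min(\xi^2,K^{-2}))$ for $|\xi|\le\pi$. Then $\mathbb P\{Y=k\}\sim(2\pi\sigma^2)^{-1/2}$.*

**Proof.** By Curtiss's theorem [4], $(Y-k)/\sigma$ converges weakly to the standard normal law. In the formula
$$2\pi\sigma\,\mathbb P\{Y=k\}=\int_{-\pi\sigma}^{\pi\sigma}\mathbb Ee^{\mathrm iu(Y-k)/\sigma}\,\mathrm du,$$
dominated convergence applies on $|u|\le\sigma/K$. The rest of the integral is $O(\sigma e^{-c\sigma^{2/3}})$. ∎
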